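\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}{\widehat}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\toP}{\overset{P}{\longrightarrow}}
\newcommand{\tost}{\overset{st}{\longrightarrow}}

\title{Sharp threshold rates for fixed-point truncated realized variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boniece, Figueroa-L\'opez and Han tune the truncated realized variation by a random fixed-point iteration. For small jumps driven by a L\'evy process, they give sufficient conditions on the threshold rate $r_n$ for consistency and efficiency. We find necessary and sufficient conditions, allowing general It\^o semimartingales and any starting value that stays away from zero. With $n$ observations and $r_n\to0$, the uniform estimator is consistent exactly when $nr_n\to\infty$. It is efficient in all their models of jump activity $\alpha$ exactly when $n^{-1}\log n\ll r_n\ll n^{-1/(2-\alpha)}$. For time-varying thresholds, under mild conditions on the window and the volatility, the lower constraint becomes $nr_n-\log n-\log\log n\to\infty$, about half the rate previously required. These results follow from one expansion of the estimation error, valid for every $\alpha\in(0,2)$. We also disprove a conjectured form of the mean-square optimal time-varying threshold.
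\end{abstract}

\noindent\textbf{Keywords:} High-frequency data; integrated volatility; random thresholds; semimartingales.

\section{Introduction}

Let $X$ be an It\^o semimartingale with volatility $\sigma$, observed at the times $t_i=ih_n$, where $h_n=1/n$. When $X$ has jumps, a standard estimator of the integrated volatility $C=\int_0^1\sigma_t^2dt$ is Mancini's truncated realized variation \cite{M09},
\[
\mathrm{TRV}_n(\varepsilon)=\sum_{i=1}^n(\Delta_iX)^2\one_{\{|\Delta_iX|\le\varepsilon\}},\qquad \Delta_iX=X_{t_i}-X_{t_{i-1}}.
\]
Deterministic thresholds are well understood. If the jumps have activity index $\alpha<1$, the choice $\varepsilon=h_n^\varpi$ with $1/(4-2\alpha)<\varpi<1/2$ is efficient \cite{J08,JP12}. If $\alpha>1$, a bias of order $\varepsilon^{2-\alpha}$ dominates \cite{M11}, and it can be removed under further structural assumptions \cite{JT14,BFH24}. For L\'evy processes with stable or tempered stable jumps, the bias of $\mathrm{TRV}_n(\varepsilon)$ was expanded in \cite{FM19,FGH22} into a negative Gaussian term and a positive jump term. The threshold minimizing the mean square error (MSE) then satisfies $\varepsilon^2\sim(2-\alpha)\sigma^2h_n\log n$.

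In practice the threshold must be scaled to the unknown volatility, so it depends on the whole sample. Iterative rules for doing this were suggested in \cite{FN13,FM19}, and thresholds built from order statistics were analyzed in \cite{IY21} under finite jump activity. The limit theory of the iterative rules is due to Boniece, Figueroa-L\'opez and Han \cite{BFH}, and theirs are the strongest results on them that we know of. They fix a deterministic rate $r_n\to0$ and iterate the map $c\mapsto\mathrm{TRV}_n(\sqrt{r_nc})$ until it reaches a fixed point $\wh C_n$. Assuming $r_n\gg h_n\log n$ and small jumps driven by a L\'evy process of index $\alpha$, they prove
\begin{equation}\label{e:old}
\text{consistency if }r_n\ll(h_n\log n)^{\alpha/2},\qquad
\text{efficiency if }\alpha<1,\ r_n\ll h_n^{(1+\alpha)/2}(\log n)^{\alpha/2}.
\end{equation}
For $\alpha>1$ and a constant jump coefficient, they show $\sqrt n(\wh C_n-C)\to\infty$. They give parallel statements for an estimator $\wh C_n^*$ with time-varying thresholds, under the lower bound $\liminf r_n/(h_n\log n)>2$.

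In this work we determine which rates actually work. Our main results expand the error of either estimator as
\[
\text{Gaussian fluctuation}\;+\;\text{retained small jumps}\;-\;\text{discarded Brownian increments},
\]
with explicit expressions for the last two terms. The expansion holds for all $\alpha\in(0,2)$ and down to $r_n\gg h_n$. It needs no L\'evy structure, and the volatility may be any positive c\`adl\`ag process. It has the following consequences.
\begin{itemize}
\item The estimator $\wh C_n$ is consistent if and only if $r_n\gg h_n$, whatever the jump activity. It is efficient throughout the model class of \cite{BFH} if and only if $h_n\log n\ll r_n\ll h_n^{1/(2-\alpha)}$. For $\alpha<1$ the upper bound exceeds the one in \eqref{e:old} by a power of $n$.
\item In a single model with $\alpha<1$, efficiency is characterized by an explicit integral test, under a weak regularity condition on $\sigma$. For $\wh C_n^*$ with moderate windows the test does not involve $\sigma$: its lower half reads $r_n/h_n-\log n-\log\log n\to\infty$.
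\item For $\alpha\ge1$ the divergence statement is replaced by the exact order and constant of the error. In a L\'evy model there are rates at which the two biases cancel and $\wh C_n$ is efficient, and we characterize them.
\end{itemize}
We also show that the time-varying result of \cite{BFH} needs a further condition relating $r_n$ to the window length, and we disprove their conjecture on MSE-optimal time-varying thresholds. References to \cite{BFH} are to the arXiv version.

From \cite{BFH} we take the estimators and the use of the monotonicity of the iteration. Their proof works on the event that no increment free of large jumps is truncated. That event is too restrictive here, since at the critical rate about $\sqrt n/\log n$ such increments are discarded. We instead bound the truncated sum simultaneously over all arrays of thresholds, so that the dependence of the thresholds on the data plays no role.

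Section \ref{s:frame} sets out the model and the estimators, and Section \ref{s:main} states the results. They are proved in Appendix \ref{s:proofs}, using lemmas from Appendix \ref{s:aux}.

\section{Framework and setting}\label{s:frame}

We work on $[0,1]$; any other fixed horizon reduces to this one by a linear time change. On a filtered probability space satisfying the usual conditions, let
\begin{equation}\label{e:model}
X_t=X_0+\int_0^tb_sds+\int_0^t\sigma_sdW_s+\int_0^t\!\!\int x\,\big(\mu(ds,dx)-F_s(dx)ds\big)+J_t .
\end{equation}
Here $W$ is a Brownian motion, and $\mu$ is an integer-valued random measure with marks in $[-1,1]\setminus\{0\}$ and compensator $F_s(dx)ds$. The process $J$ is adapted, c\`adl\`ag and piecewise constant, with finitely many jumps. No independence is assumed. The following assumption is always in force.

\begin{assumption}\label{a:basic}
The process $\sigma$ is adapted and c\`adl\`ag with $\inf_{t\le1}\sigma_t>0$, and $b$ is progressively measurable. Both $b_t$ and $\int x^2F_t(dx)$ are locally bounded.
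\end{assumption}

Rates of convergence require a bound on the jump activity. Put $m_t(y)=\int_{|x|>y}xF_t(dx)$.

\begin{assumption}\label{a:jumps}
There are $\alpha\in(0,2)$ and a nondecreasing function $\Theta:(0,1]\to(0,\infty)$, regularly varying at $0$ with index $2-\alpha$, such that:
\begin{enumerate}
\item[(i)] the process $\sup_{0<y\le1}\Theta(y)^{-1}\int(x^2\wedge y^2)F_t(dx)$ is locally bounded;
\item[(ii)] if $\alpha=1$, then either $\int|x|F_t(dx)$ is locally bounded, or, whenever $\sqrt{h_n}\le y_n\to0$,
\begin{equation}\label{e:alpha1}
\sum_{i=1}^n\int_{t_{i-1}}^{t_i}|m_t(y_n)-m_{t_{i-1}}(y_n)|^2dt=O_P\big(\Theta(y_n)^2/y_n^2\big).
\end{equation}
\end{enumerate}
\end{assumption}

Two more conditions are used only where stated. The first identifies the constant in the jump bias:
\begin{equation}\tag{E}\label{c:E}
\lim_{y\to0}\frac1{\Theta(y)}\int_{|x|\le y}x^2F_t(dx)=\Lambda_t\qquad dt\otimes\bP\text{-a.e.}
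\end{equation}
For the second, let $N_\sigma(\theta)$ be the least number of intervals $[s,s')$ that partition $[0,1)$ so that $\sigma$ oscillates by at most $\theta$ on each. It is finite because $\sigma$ is c\`adl\`ag. The condition is
\begin{equation}\tag{V}\label{c:V}
\lim_{\theta\to0}\theta\log N_\sigma(\theta)=0\qquad\text{a.s.}
\end{equation}
A path of finite $p$-variation has $N_\sigma(\theta)=O(\theta^{-p})$. Hence \eqref{c:V} holds if $\sigma$ is a semimartingale, and also if $\sigma$ is H\"older continuous of any order, as in rough volatility models.

Let $\cM_\alpha$ be the class of models in \cite{BFH}. There $dX_t=b_tdt+\sigma_tdW_t+\gamma_{t-}dL_t+dJ_t$, and $L$ is a pure-jump L\'evy process whose L\'evy measure satisfies $y^\alpha\nu(|x|>y)\to\bar K\in(0,\infty)$ as $y\to0$. The process $\gamma$ is c\`adl\`ag and, after localization, is bounded with $\bE|\gamma_{t+s}-\gamma_t|^2\le Ks$. By Lemma \ref{l:examples}, these models satisfy Assumption \ref{a:jumps} and \eqref{c:E} with
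\begin{equation}\label{e:Lambda}
\Theta(y)=y^{2-\alpha},\qquad\Lambda_t=\frac{\alpha\bar K}{2-\alpha}|\gamma_t|^\alpha .
\end{equation}

We now recall the two estimators. Throughout, $r_n>0$ is deterministic, $r_n\to0$, and
\[
z_n=r_n/h_n,\qquad f_u(x)=x^2\one_{\{x^2\le u\}}.
\]
A \emph{profile} is a vector $v=(v(1),\dots,v(n))$ of nonnegative numbers. We identify it with the function equal to $v(i)$ on $I_i=(t_{i-1},t_i]$, and we identify numbers with constant profiles. Set
\[
V_n(v)=\sum_{i=1}^nf_{r_nv(i)}(\Delta_iX).
\]
\begin{enumerate}
\item \emph{Uniform thresholding.} From a starting value $\wh C_{n,0}$, iterate $\wh C_{n,j}=V_n(\wh C_{n,j-1})$. The limit is $\wh C_n$.
\item \emph{Time-varying thresholding.} Fix an even $k_n\le n$ and let $\cW_i=\{\ell\in\{1,\dots,n\}:i-k_n/2<\ell\le i+k_n/2\}$. From a starting value $\wh c_{n,0}(i)$, iterate the map
\[
\Phi_i(c)=\frac1{k_nh_n}\sum_{\ell\in\cW_i}f_{r_nc}(\Delta_\ell X).
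\]
Call the limit $\wh c_n(i)$, and set $\wh C_n^*=V_n(\wh c_n)$.
\end{enumerate}
Each map is nondecreasing and takes finitely many values, so each iteration reaches a fixed point in finitely many steps. We assume only that the starting values stay away from zero:
\begin{equation}\label{e:init}
1/\wh C_{n,0}=O_P(1),\qquad 1/\min_i\wh c_{n,0}(i)=O_P(1).
\end{equation}
This covers the realized variance $\RV_n=\sum_i(\Delta_iX)^2$, the bipower variation, and their local versions (Lemma \ref{l:examples}).

The loss from discarding Brownian increments will be measured by
\[
G_n(v)=\int_0^1\sigma_t^2\,\psi\Big(\frac{z_nv(t)}{\sigma_t^2}\Big)dt,\qquad\psi(x)=\bE\big[Z^2\one_{\{Z^2>x\}}\big],\quad Z\sim\mathcal N(0,1).
\]
We write $a_n\ll b_n$ for $a_n/b_n\to0$, and $\tost$ for stable convergence in law. An estimator $\wh C$ is \emph{efficient} if $\sqrt n(\wh C-C)\tost\mathcal N(0,2\int_0^1\sigma_t^4dt)$. Finally, $\bar\sigma^2=\sup_{t<1}\sigma_t^2$ and $s_\alpha=\min\{1,2-\alpha\}$.

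\section{Main results}\label{s:main}

\subsection{Uniform thresholding}

Our first result covers every rate $r_n\to0$.

\begin{theorem}\label{t:unif}
\begin{enumerate}
\item[(i)] $\wh C_n\toP C$ if and only if $z_n\to\infty$.
\item[(ii)] If $z_n\to\infty$ and Assumption \ref{a:jumps} holds, then
\begin{equation}\label{e:exp}
\wh C_n-C=\sqrt{h_n}\,Z_n+\Theta(\sqrt{r_n})\,A_n-G_n\big((1+\vartheta_n)C\big),
\end{equation}
where $Z_n\tost\mathcal N(0,2\int_0^1\sigma_t^4dt)$, $A_n=O_P(1)$ and $\vartheta_n\toP0$.
\item[(iii)] In \eqref{e:exp}, under \eqref{c:E} one can take $A_n\toP C^{1-\alpha/2}\int_0^1\Lambda_tdt$. Under \eqref{c:V} one can replace $G_n((1+\vartheta_n)C)$ by $(1+o_P(1))G_n(C)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:unif}
Let Assumption \ref{a:jumps} hold.
\begin{enumerate}
\item[(i)] Suppose $z_n\to\infty$ and $z_n/\log n\to c\in[0,\infty]$, and put $c_\star=s_\alpha\bar\sigma^2/C$. On $\{c<c_\star\}$ we have $\sqrt n(\wh C_n-C)\toP-\infty$. On $\{c>c_\star\}$ the last term of \eqref{e:exp} is $o_P(\sqrt{h_n}+\Theta(\sqrt{r_n}))$.
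\item[(ii)] For each $\alpha\in(0,2)$, $\wh C_n$ is efficient in every model of $\cM_\alpha$ if and only if
\[
h_n\log n\ll r_n\ll h_n^{1/(2-\alpha)}.
\]
\item[(iii)] Suppose $\alpha<1$, \eqref{c:E} and \eqref{c:V} hold, and $\bP(\int_0^1\Lambda_tdt>0)>0$. Then $\wh C_n$ is efficient if and only if $\Theta(\sqrt{r_n})\ll\sqrt{h_n}$ and $\sqrt n\,G_n(C)\toP0$.
\end{enumerate}
\end{corollary}

\begin{remark}
It is shown in \cite{BFH} that the infeasible threshold $\sqrt{cCh_n\log n}$ fails to be efficient for a suitable two-level volatility. Part (i) proves this for the estimator itself and locates the transition for every volatility path. For models in $\cM_\alpha$ with $\alpha\in[1,2)$, it gives
\[
\frac{\wh C_n-C}{r_n^{1-\alpha/2}}\toP\frac{\alpha\bar K}{2-\alpha}\,C^{1-\alpha/2}\int_0^1|\gamma_t|^\alpha dt\qquad\text{on }\{c>c_\star\}.
\]
This sharpens the divergence result of \cite{BFH}, which concerns $c=\infty$, $\alpha>1$ and $\gamma\equiv1$.
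\end{remark}

For $\alpha\ge1$ the range in part (ii) is empty. In a single model, however, the two biases can cancel. For L\'evy processes we can say exactly when.

\begin{proposition}\label{p:levy}
Let $X_t=bt+\sigma W_t+\gamma L_t$ belong to $\cM_\alpha$, with $\alpha\in[1,2)$ and constants $b$, $\sigma>0$, $\gamma\neq0$. Put $\beta_n(r)=n\,\bE f_{r\sigma^2}(X_{h_n})-\sigma^2$. Then $\wh C_n$ is efficient if and only if $\sqrt n\,\beta_n(r_n)\to0$. Such rates exist, and all of them satisfy $r_n\sim(2-\alpha)h_n\log n$. For given $b$, $\sigma$ and $L$, no rate is efficient for two different values of $|\gamma|$.
\end{proposition}

\subsection{Time-varying thresholds}

For $\wh C_n^*$ the role of $C$ in the threshold is played by the profile
\[
\bar c_n(i)=\frac1{k_nh_n}\sum_{\ell\in\cW_i}\int_{I_\ell}\sigma_t^2dt .
\]

\begin{theorem}\label{t:loc}
Let Assumption \ref{a:jumps} hold, and let $n^a\ll k_n\ll n$ for some $a>0$.
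\begin{enumerate}
\item[(i)] If $\limsup z_n/k_n<1$, then $\wh C_n^*\toP C$ if and only if $z_n\to\infty$.
\item[(ii)] If $1\ll z_n\ll k_n$, then
\begin{equation}\label{e:exploc}
\wh C_n^*-C=\sqrt{h_n}\,Z_n+\Theta(\sqrt{r_n})\,A_n-G_n\big((1+\vartheta_n)\bar c_n\big),
\end{equation}
where $Z_n,A_n,\vartheta_n$ have the properties in Theorem \ref{t:unif}(ii). Under \eqref{c:E} one can take $A_n\toP\int_0^1\Lambda_t\sigma_t^{2-\alpha}dt$. Under \eqref{c:V} one can replace $G_n((1+\vartheta_n)\bar c_n)$ by $(1+o_P(1))G_n(\bar c_n)$.
\item[(iii)] If $z_n\ge k_n$ and $\wh c_{n,0}(i)=(k_nh_n)^{-1}\sum_{\ell\in\cW_i}(\Delta_\ell X)^2$, then $\wh C_n^*=\RV_n$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{c:loc}
In the setting of Theorem \ref{t:loc}(ii), let $\log k_n/\log n\to\kappa\in(0,1]$.
\begin{enumerate}
\item[(i)] Suppose $z_n/\log n\to c\in[0,\infty]$, and put $c^\star=\max\{s_\alpha,\,2s_\alpha-4(1-\kappa)\}$. If $c<c^\star$, then $\sqrt n(\wh C_n^*-C)\toP-\infty$. If $c>c^\star$, the last term of \eqref{e:exploc} is $o_P(\sqrt{h_n}+\Theta(\sqrt{r_n}))$.
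\item[(ii)] Suppose $\kappa<3/4$ and the hypotheses of Corollary \ref{c:unif}(iii) hold. Then $\wh C_n^*$ is efficient if and only if
\[
z_n-\log n-\log\log n\to\infty\qquad\text{and}\qquad\Theta(\sqrt{r_n})\ll\sqrt{h_n}.
\]
If instead $z_n-\log n-\log\log n\to x\in\mathbb R$, then
\[
\sqrt n(\wh C_n^*-C)\tost\mathcal N\Big(-\sqrt{2/\pi}\;e^{-x/2}\,C,\ 2\int_0^1\sigma_t^4dt\Big).
\]
\end{enumerate}
\end{corollary}

\begin{remark}
For $\alpha<1$ the critical constant is $\max\{1,4\kappa-2\}$, whereas \cite{BFH} require $c>2$. The term $4\kappa-2$ comes from the half-empty windows at the ends of the sample. The simulations in \cite{BFH} use $r_n=2h_n(\log(1/h_n)-\log\log(1/h_n))$ with $\kappa=0.5$ or $0.6$. These choices fall outside their theorem, but they are efficient for every $\alpha<1$ by part (i).
\end{remark}

\begin{remark}
The time-varying theorem of \cite{BFH} imposes no relation between $r_n$ and $k_n$. Theorem \ref{t:loc}(iii) shows that one is needed. For example, $\alpha=1/2$, $r_n=h_n^{4/5}$ and $k_n\sim n^{1/10}$ satisfy its rate conditions. Yet, started from the local realized variance, $\wh C_n^*$ then converges to the full quadratic variation. The affected step is the bound $\max_i(k_nh_n)^{-1}\sum_{\ell\in\cW_i}(\Delta_\ell X)^2=O_P(1)$, which fails in windows containing a jump. The rates used in their simulations are not affected.
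\end{remark}

\begin{remark}
Efficiency does not stop exactly at finite variation. Let $F_t(dx)=x^{-2}\log^{-q}(e/|x|)dx$ with $q>0$, so that $\Theta(y)=y\log^{-q}(e/y)$ and $\Lambda_t=2$. With $z_n=3\log n$, the estimator $\wh C_n^*$ is efficient if and only if $q>1/2$. The jumps have infinite variation whenever $q\le1$.
\end{remark}

The first-order constants above hold for all c\`adl\`ag volatilities. For the second-order criterion, \eqref{c:V} cannot simply be dropped.

\begin{proposition}\label{p:V}
Let $z_n=\log n+\sqrt{\log n}$ and $k_n\sim\sqrt n$. There is a deterministic c\`adl\`ag $\sigma$, bounded away from zero, such that $\wh C_n^*$ is not efficient for $X=\int\sigma dW$.
\end{proposition}

Finally, \cite[Section 3.2]{BFH} conjectures that, under finite jump activity, the MSE-optimal time-varying thresholds are given to first order by $\varepsilon_i^2=2(\sup_{t\in[t_{i-1},t_i)}\sigma_t^2)h_n\log n$. As a statement about the minimizer, this fails when the volatility is not constant: the optimal thresholds are asymptotically constant in time.

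\begin{proposition}\label{p:mse}
Let $X=\int\sigma dW+J$, where $\sigma>0$ is deterministic and continuous, and $J$ is a compound Poisson process independent of $W$. The function $(\varepsilon_1,\dots,\varepsilon_n)\mapsto\bE\big(\sum_if_{\varepsilon_i^2}(\Delta_iX)-C\big)^2$ attains its minimum on $[0,\infty)^n$. Every sequence of minimizers satisfies
\[
\max_{i\le n}\Big|\frac{\varepsilon_i^2}{2\bar\sigma^2h_n\log n}-1\Big|\to0 .
\]
\end{proposition}

Two boundary cases are not settled here. For $\alpha\ge1$, the cancellation of the two biases is resolved to order $n^{-1/2}$ only in the setting of Proposition \ref{p:levy}. For $z_n/k_n\to\rho\in(0,1)$, we prove consistency of $\wh C_n^*$ but no expansion.

\appendix
\section{Proofs}\label{s:proofs}

We drop the index $n$ from $h,r,z,k$, and write $\tau=kh$ and $\Theta_n=\Theta(\sqrt r)$. The constant $K$ may change from line to line, and ``w.h.p.'' means with probability tending to one. By localization we assume that $\sigma$, $1/\sigma$ and all the locally bounded processes above are bounded by constants. All arguments apply along subsequences, so we may assume when convenient that $z/\log n$ converges in $[0,\infty]$.

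Put $\xi_i=\int_{I_i}\sigma_tdW_t$, $\eta_i=\Delta_iX-\xi_i$ and $S_n=\sum_i\xi_i^2$. We use two classical limit theorems \cite[Theorems 5.4.2 and 7.2.2]{JP12}. For fixed $x>0$ and the standard normal density $\phi$,
\begin{equation}\label{e:classical}
\sqrt n(S_n-C)\tost\mathcal N\Big(0,2\int_0^1\sigma_t^4dt\Big),\qquad
\sum_i(\xi_i^2\wedge xh)\toP\int_0^1\!\!\int(\sigma_t^2y^2\wedge x)\phi(y)\,dy\,dt .
\end{equation}

The function $\psi$ is the tail of the $\chi_3^2$ law, whose hazard rate increases to $1/2$. Hence $\psi(x)\sim\sqrt{2x/\pi}\,e^{-x/2}$ as $x\to\infty$, and for some $c_0>0$ and all $s\ge0$,
\begin{equation}\label{e:psi}
\psi(x+s)\ge e^{-s/2}\psi(x)\quad(x\ge0),\qquad\psi(x+s)\le e^{-c_0s}\psi(x)\quad(x\ge1).
\end{equation}
Suppose $z\to\infty$ and $v$ is bounded away from $0$ and $\infty$. By \eqref{e:psi}, multiplying $G_n(v)$ by $1+o(1)$ is then equivalent to multiplying $v$ by $1+o(1/z)$.

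We fix deterministic sequences $\theta_n\to0$ and $N_n=n^{o(1)}$ such that
\begin{equation}\label{e:theta}
\theta_n\ge(\log n)^{-2},\qquad N_\sigma(\theta_n)\le N_n\ \text{ w.h.p.},\qquad\theta_n\log n\to0\ \text{ under \eqref{c:V}}.
\end{equation}
In general, take $N_n=\log n$ and let $\theta_n\to0$ slowly. Under \eqref{c:V}, take $\theta_n=\epsilon_n/\log n$ and $N_n=n^{\epsilon_n}$ with $\epsilon_n\to0$ slowly. A sequence of random profiles is \emph{regular} if, w.h.p., $\{1,\dots,n\}$ splits into at most $n^{1/4}$ blocks of consecutive indices, on each of which the profile oscillates by at most $K\theta_n$.

Finally, with $g_u(x)=x^2\one_{\{x^2>u\}}$, define
\[
H_n(v)=\sum_ig_{rv(i)}(\xi_i),\qquad Q_n(v)=\int_0^1\!\!\int f_{rv(t)}(x)\,\mu(dt,dx).
\]
The next result is the key step. It does not use the fixed-point property, so it applies to any data-driven rule.

\begin{proposition}\label{p:key}
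Let Assumption \ref{a:jumps} hold and let $z\to\infty$. Let $(v_n,v)$ be either $(C,C)$ or $(\bar c_n,\sigma^2)$. Let $\wh v_n$ be random profiles with $d_n:=\max_i|\wh v_n(i)-v_n(i)|\toP0$. Then
\[
V_n(\wh v_n)-C=\sqrt h\,Z_n+\Theta_nA_n-G_n\big((1+\vartheta_n)v_n\big),
\]
where $Z_n=\sqrt n(S_n-C)+o_P(1)$, $A_n=O_P(1)$ and $\vartheta_n\toP0$. Under \eqref{c:E} one can take $A_n\toP A:=\int_0^1\Lambda_tv(t)^{1-\alpha/2}dt$. If \eqref{c:V} holds, and $zd_n\toP0$ along every subsequence on which $z=O(\log n)$, then $G_n((1+\vartheta_n)v_n)$ can be replaced by $(1+o_P(1))G_n(v_n)$.
\end{proposition}

\begin{proof}
Each window contains at least $k/2$ indices, so there is a constant $R$ with $2/R\le v_n\le R/2$. The profiles $v_n$ are regular. This is clear for $C$. For $\bar c_n$, the function $\sigma^2\one_{[0,1)}$ is w.h.p.\ within $K\theta_n$ of a step function of total variation at most $KN_n$. Taking moving averages preserves both bounds, so $KN_n/\theta_n=n^{o(1)}$ blocks suffice.

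Fix $\delta\in(0,1/2)$ and apply Lemma \ref{l:sandwich} to $\wh v_n$. The profiles $(1\pm z^{-2})\wh v_n$ lie between $(1-e_n)v_n$ and $(1+e_n)v_n$, where $e_n=K(d_n+z^{-2})$. These two profiles are regular and $H_n$ is nonincreasing, so Lemma \ref{l:gauss} applies. Absorbing the factors $1\pm z^{-2}$ by \eqref{e:psi}, we obtain w.h.p.
\begin{align*}
V_n(\wh v_n)-S_n&\le Q_n((1+\delta)\wh v_n)-G_n((1+\bar\vartheta_n)v_n)+\rho_n,\\
V_n(\wh v_n)-S_n&\ge Q_n((1-\delta)\wh v_n)-G_n((1-\bar\vartheta_n)v_n)-\rho_n .
\end{align*}
Here $\rho_n=o_P(\sqrt h+\Theta_n)$, and $0\le\bar\vartheta_n=K(d_n+\theta_n)+o_P(1/z)$ does not depend on $\delta$.

Set $A=0$ if \eqref{c:E} is not assumed. Let $\vartheta_n$ minimize
\[
\big|V_n(\wh v_n)-S_n-\Theta_nA+G_n((1+\vartheta)v_n)\big|\qquad\text{over }|\vartheta|\le\bar\vartheta_n .
\]
Since $G_n((1+\vartheta)v_n)$ is continuous in $\vartheta$, the minimum is at most $\rho_n+\max_\pm|Q_n((1\pm\delta)\wh v_n)-\Theta_nA|$. By Lemma \ref{l:Q} this is $o_P(\sqrt h)+O_P(\Theta_n)$. Under \eqref{c:E} it is at most $K\delta\Theta_n+o_P(\sqrt h+\Theta_n)$ for every $\delta$, so the minimum is $o_P(\sqrt h+\Theta_n)$. Distributing this error between $Z_n$ and $A_n$ gives the expansion.

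Now assume the hypotheses of the last statement. If $z=O(\log n)$, then $z\vartheta_n\toP0$ by \eqref{e:theta}, and \eqref{e:psi} gives $G_n((1+\vartheta_n)v_n)=(1+o_P(1))G_n(v_n)$. If $z\gg\log n$, both sides are $o_P(\sqrt h)$. Thus the difference is always $o_P(\sqrt h+G_n(v_n))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:unif}]
Let $E(u)=\sum_i(\eta_i^2\wedge u)$. Lemma \ref{l:elem}(i) and the Cauchy--Schwarz inequality give
\begin{equation}\label{e:crude}
\Big|\sum_if_u(\Delta_iX)-S_n\Big|\le\frac{64}{u^2}\sum_i\xi_i^6+4E(u)+2\sqrt{S_nE(u)} .
\end{equation}
We have $\bE\sum_i\xi_i^6\le Kh^2$. So by Lemma \ref{l:eta}(i), the right side tends to zero in probability for any deterministic $u$ with $h\ll u\ll1$.

Suppose $z\to\infty$. Then $V_n(c)\toP C$ for each constant $c>0$. Given $\epsilon>0$, choose $R$ such that $C\ge2/R$ and the event $\{\wh C_{n,0}\ge1/R,\ \RV_n\le R\}$ has probability at least $1-\epsilon$ for large $n$. W.h.p.\ $V_n(1/R)\ge1/R$. On the intersection of these events, monotonicity keeps all iterates with $j\ge1$ in $[1/R,R]$. Therefore
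\[
V_n(1/R)\le\wh C_n=V_n(\wh C_n)\le V_n(R),
\]
which proves consistency. Under Assumption \ref{a:jumps}, \eqref{e:crude} and Lemma \ref{l:eta}(ii) also give
\[
d_n=|\wh C_n-C|=O_P\big(\sqrt h+z^{-2}+\Theta_n^{1/2}\big).
\]
Hence $zd_n\toP0$ when $z=O(\log n)$. Parts (ii) and (iii) now follow from Proposition \ref{p:key} and \eqref{e:classical}.

Conversely, suppose $z\le z_0$ along a subsequence. On $\{\RV_n\le R\}$ we have $\wh C_n\le\sum_i((\Delta_iX)^2\wedge u)$ with $u=z_0Rh$. Since $|((x+y)^2\wedge u)-(x^2\wedge u)|\le2\sqrt u\,(|y|\wedge\sqrt u)$, this sum differs from $\sum_i(\xi_i^2\wedge u)$ by at most $2\sqrt{nuE(u)}\toP0$. By \eqref{e:classical} its limit is strictly smaller than $C$. Taking $R$ large shows that $\wh C_n$ is inconsistent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:unif}]
(i) If $c=\infty$, the last term of \eqref{e:exp} is $o_P(\sqrt h)$. Let $c<\infty$. By right-continuity, $\bar\sigma^2$ is the essential supremum of $\sigma^2$. Since $\log\psi(x)\sim-x/2$,
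\[
G_n((1+\vartheta_n)C)=n^{-cC/(2\bar\sigma^2)+o_P(1)},\qquad\text{while}\qquad\sqrt h+\Theta_n=n^{-s_\alpha/2+o(1)}.
\]
Comparing the exponents proves (i).

(ii) Sufficiency follows from \eqref{e:exp} and (i). For necessity, consistency forces $z\to\infty$. If $z/\log n\to c<\infty$ along a subsequence, choose a deterministic $\sigma$ with $c_\star>c$; then (i) rules out efficiency. So $z\gg\log n$, and $\sqrt n(\wh C_n-C)=Z_n+\sqrt n\,\Theta_nA_n+o_P(1)$. For $\gamma\equiv1$ the limit of $A_n$ is positive. An infinite limit point of $\sqrt n\,\Theta_n$ would contradict tightness, and a finite positive one would shift the stable limit. Hence $r^{1-\alpha/2}\ll\sqrt h$.

(iii) Both efficiency and the stated conditions force $z\to\infty$, and sufficiency follows from Theorem \ref{t:unif}(iii). Assume efficiency. If $z\gg\log n$, then $\sqrt nG_n(C)\to0$, and $\Theta_n\ll\sqrt h$ as in (ii). If $z=O(\log n)$, then $\Theta_n\ll\sqrt h$ because $\alpha<1$. In this case $Z_n-D_n$ and $Z_n$ have the same limit law, where $0\le D_n=(1+o_P(1))\sqrt nG_n(C)$. The nonnegative variables $\arctan Z_n-\arctan(Z_n-D_n)$ therefore tend to zero in mean. As $Z_n$ is tight, $D_n\toP0$.
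\end{proof}

\begin{proof}[Proof of Proposition \ref{p:levy}]
Here $C=\sigma^2$ and $c_\star=2-\alpha$. We first show that
\begin{equation}\label{e:levy}
\wh C_n-C=(1+o_P(1))\big(S_n-C+\beta_n(r)+o_P(\sqrt h)\big)\qquad\text{if }c_\star/2\le z/\log n\le2 .
\end{equation}
The pairs $(\xi_i,\eta_i)$ are i.i.d.\ with independent components. Since $J$ is now compound Poisson, Lemma \ref{l:eta}(ii) gives $\bE(\eta_1^2\wedge r)\le Kh\Theta_n$. For $c\in[C/2,2C]$ write
\[
V_n(c)-S_n=\big(V_n(C/2)-S_n\big)+\sum_iY_i(c),\qquad Y_i(c)=(\Delta_iX)^2\one_{\{rC/2<(\Delta_iX)^2\le rc\}}.
\]
By Lemma \ref{l:elem}(i), the first term has variance at most $Kh(z^{-1}+z\Theta_n)=o(h)$.

Put $p_n=\Theta_n+e^{-z/16}$, which decays like a power of $n$. Splitting according to whether $|\eta_1|>\frac12\sqrt{rC/2}$ shows that $\bP(X_h^2>rC/2)\le Kp_n$. It also shows that the density of $X_h$ is at most $Kp_n/\sqrt h$ on $\{x^2\ge rC/2\}$. Multiply the $Y_i(c)$ by independent random signs. Given the data, their sum is then a martingale in $c$. Symmetrization and Doob's inequality thus give
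\[
\bE\sup_c\Big|\sum_i\big(Y_i(c)-\bE Y_i(c)\big)\Big|\le Kr\sqrt{np_n}=o(\sqrt h).
\]
So $V_n(c)-S_n=\beta_n(rc/C)+o_P(\sqrt h)$ uniformly in $c$. By the density bound, $c\mapsto\beta_n(rc/C)$ has derivative at most $Kz^{3/2}p_n\to0$. Taking $c=\wh C_n$ and using $\wh C_n=V_n(\wh C_n)$ proves \eqref{e:levy}.

Because $\alpha\ge1$, we have $\Theta_n\gg\sqrt h$ whenever $z\to\infty$. By Theorem \ref{t:unif} and Corollary \ref{c:unif}(i), efficiency therefore forces $z/\log n\to c_\star$. Moreover, $\sqrt n(\wh C_n-C)$ tends to $-\infty$ at the lower end of the range in \eqref{e:levy} and to $+\infty$ at the upper end. By \eqref{e:levy}, so does $\sqrt n\beta_n(r)$. Since $\beta_n$ is continuous and nondecreasing, it has a zero in this range, and $\sqrt n|\beta_n|\to\infty$ outside it. The characterization now follows from \eqref{e:levy}.

Finally, by Theorem \ref{t:unif}(iii), efficiency forces $\sigma^2\psi(z)/\Theta_n\to\frac{\alpha\bar K}{2-\alpha}\sigma^{2-\alpha}|\gamma|^\alpha$. The left side does not depend on $\gamma$.
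\end{proof}

\begin{proof}[Proof of Theorem \ref{t:loc}]
Let $S(i)=\tau^{-1}\sum_{\ell\in\cW_i}\xi_\ell^2$. Burkholder's inequality gives $\bE|S(i)-\bar c_n(i)|^q\le K_qk^{-q/2}$ for all $q\ge2$. The same bound holds for $k^{-1}\sum_{\ell\in\cW_i}(\xi_\ell^2/h)^3$ after subtracting the conditional means of the terms, which are bounded. Since $k\gg n^a$, a union bound yields
\[
\max_i|S(i)-\bar c_n(i)|=O_P(k^{-1/4}),\qquad\max_i\frac1k\sum_{\ell\in\cW_i}(\xi_\ell^2/h)^3=O_P(1).
\]

Suppose $z\ll k$. We have $f_u(x+y)\le2x^2+2(y^2\wedge u)$. So Lemma \ref{l:eta}(iii), with $u=rc\vee h$, gives $\Phi_i(c)\le O_P(1)(1+cz/k)$ uniformly in $i$ and $c\ge0$. Since $\wh c_n(i)$ is a fixed point of $\Phi_i$,
\begin{equation}\label{e:upper}
\max_i\wh c_n(i)=O_P(1).
\end{equation}
If also $z\to\infty$, apply \eqref{e:crude} to each window. With $p$ from Lemma \ref{l:eta}(iii), for every fixed $R$,
\begin{equation}\label{e:local}
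\max_i\sup_{1/R\le c\le R}|\Phi_i(c)-\bar c_n(i)|=O_P\big(k^{-1/4}+z^{-2}+(z/k)^{1/2}+r^{p/2}\big).
\end{equation}
As $\bar c_n\ge\frac12\inf_t\sigma_t^2$, for large $R$ we have $\min_i\Phi_i(1/R)\ge1/R$ w.h.p. Monotonicity and \eqref{e:init} then give
\begin{equation}\label{e:lower}
1/\min_i\wh c_n(i)=O_P(1).
\end{equation}
By \eqref{e:upper} and \eqref{e:lower}, $d_n=\max_i|\wh c_n(i)-\bar c_n(i)|$ obeys the bound in \eqref{e:local}. Thus $d_n\toP0$, and $zd_n\toP0$ when $z=O(\log n)$. Part (ii) follows from Proposition \ref{p:key}.

We turn to (i). If $z$ is bounded along a subsequence, \eqref{e:upper} holds there, and inconsistency follows as in Theorem \ref{t:unif}. Now let $z\to\infty$ with $\limsup z/k<1$. Replacing $z$ by $z\wedge\log n$ can only decrease $\Phi_i(1/R)$, so \eqref{e:lower} remains true. For an upper bound, $u_i=r\wh c_n(i)$ satisfies
\[
u_i=\frac zk\sum_{\ell\in\cW_i}f_{u_i}(\Delta_\ell X)\le\frac zk(u_i+\omega_n),\qquad
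\omega_n=\max_i\Big(\sum_{\ell\in\cW_i}(\Delta_\ell X)^2-\max_{\ell\in\cW_i}(\Delta_\ell X)^2\Big).
\]
For any semimartingale, $\max_j|\sum_{\ell\le j}(\Delta_\ell X)^2-[X]_{t_j}|\toP0$. Since $[X]$ is c\`adl\`ag and $\tau\to0$, this gives $\omega_n\toP0$, and hence $\max_iu_i\toP0$. So w.h.p.\ all $u_i$ lie between two deterministic sequences $u$ satisfying $h\ll u\ll1$. Consistency follows from \eqref{e:crude}.

In (iii), $r\wh c_{n,0}(i)\ge(\Delta_\ell X)^2$ for every $\ell\in\cW_i$. The starting value is therefore a fixed point, and no increment is truncated.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:loc}]
(i) Fix $\epsilon>0$ and a partition of $[0,1)$ into $N_\sigma(\epsilon)$ intervals on which $\sigma$ oscillates by at most $\epsilon$. For large $n$, the ratio $\bar c_n(t)/\sigma_t^2$ has three properties.
\begin{itemize}
\item It is within $K\epsilon$ of $1$ when $t$ is farther than $\tau$ from the partition points.
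\item It is at least $1/2-K\epsilon$ for all $t<1$, because the window contains an interval of length $\tau/2-h$ lying in the same partition interval as $t$.
\item It is at most $1/2+K\epsilon$ for $t\le\epsilon\tau$.
\end{itemize}
As $\epsilon$ is arbitrary, for $c<\infty$ we obtain
\[
G_n((1+\vartheta_n)\bar c_n)=n^{-\min\{c/2,\;1-\kappa+c/4\}+o_P(1)}.
\]
Comparing with $\sqrt h+\Theta_n=n^{-s_\alpha/2+o(1)}$ proves the claim. For $c=\infty$ the left side is $o_P(\sqrt h)$.

(ii) Fix $c_1\in(1,4(1-\kappa))$ and suppose first that $z\le c_1\log n$. By \eqref{e:theta}, w.h.p.\ $\bar c_n(t)/\sigma_t^2=1+O(\theta_n)$ outside a set of measure at most $KN_n\tau$, and $z\theta_n\to0$. By the second property above and \eqref{e:psi}, the exceptional set contributes at most $KN_n\tau e^{(1/4+o(1))z}\psi(z)=o(\psi(z))$. Hence
\[
G_n(\bar c_n)=(1+o_P(1))\,C\psi(z).
\]
For $z\ge c_1\log n$, both $G_n(\bar c_n)$ and $\psi(z)$ are $o_P(\sqrt h)$, by monotonicity in $z$. If $z=\log n+\log\log n+x+o(1)$, then $\sqrt n\,\psi(z)\to\sqrt{2/\pi}\,e^{-x/2}$, which gives the stated limit law. By monotonicity again, $\sqrt nG_n(\bar c_n)\toP0$ exactly when $z-\log n-\log\log n\to\infty$. We conclude as in Corollary \ref{c:unif}(iii).
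\end{proof}

\begin{proof}[Proof of Proposition \ref{p:V}]
For $j\ge2$ let $n_j=2^{j^4}$ and $B_j=[1-2^{-j},1-2^{-j-1})$. Set $\sigma_t^2=1+(-1)^i/j$ for $t\in B_j\cap[(i-1)/n_j,i/n_j)$, and $\sigma_t^2=1$ outside $\bigcup_jB_j$. This function is c\`adl\`ag.

Take $n=n_j$, and consider the even $i$ with $t_i$ in the middle half of $B_j$. For these indices $\bar c_n(i)=1$. The proof of Theorem \ref{t:loc} gives $zd_n\toP0$, so w.h.p.\ $r\wh c_n(i)\le(z+1)h$ for all of them. The number of them with $\xi_i^2>(z+1)h$ is binomial, with mean of order
\[
2^{-j}n\,\bP\Big(Z^2>\frac{z+1}{1+1/j}\Big)=\sqrt n\;2^{(1/2+o(1))j^3}.
\]
Each such increment is discarded and has square larger than $h$. Hence $\sqrt n(S_n-\wh C_n^*)\toP\infty$ along $(n_j)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:mse}]
We use a coordinatewise version of the optimality equation in \cite{FM19}. Put $u_i=\varepsilon_i^2$, $Y_i=(\Delta_iX)^2$, $a_i=\bE[Y_i\one_{\{Y_i\le u_i\}}]$ and $D=C-\sum_ja_j$. By independence, the MSE as a function of $u_i$ alone equals a constant plus
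\[
\bE\big[Y_i\big(Y_i-2(D+a_i)\big)\one_{\{Y_i\le u_i\}}\big],
\]
and $D+a_i$ does not depend on $u_i$. Since $Y_i$ has a positive density on $(0,\infty)$, the unique minimizer in $u_i$ is $2(D+a_i)^+\le2C$. By continuity a global minimizer therefore exists, and all global minimizers lie in $[0,2C]^n$. There $a_i\le Kh$. Thus every minimizer satisfies
\[
u\le u_i\le u+Kh\quad\text{for all }i,\qquad u:=2D^+.
\]
Let $w_i=\int_{I_i}\sigma_t^2dt$. Conditioning on whether $J$ jumps in $I_i$ gives
\[
-K(u+h)\le D-\sum_iw_i\,\psi(u_i/w_i)\le Kh .
\]
Fix $\epsilon\in(0,1)$. If $u\ge(2+\epsilon)\bar\sigma^2h\log n$, then $D\le Kh$, which contradicts $u=2D^+$ for large $n$. If $u\le(2-\epsilon)\bar\sigma^2h\log n$, a fixed positive fraction of the indices have $u_i/w_i\le(2-\epsilon/2)\log n$. Then $D\ge n^{-1+\epsilon/4}/K$ by \eqref{e:psi}, again a contradiction.
\end{proof}

\section{Auxiliary results}\label{s:aux}

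For $w\in(0,1]$ we split the jumps of $\mu$ at size $w$:
\begin{equation}\label{e:split}
X=X_0+X'+\int_0^\cdot\!\!\int_{|x|>w}x\,\mu(ds,dx)+J,\qquad X'=\int_0^\cdot\sigma dW+M+B .
\end{equation}
Here $M$ is the compensated sum of the jumps of size at most $w$, and $B_t=\int_0^t(b_s-m_s(w))ds$. Let $\pi_i=\mu(I_i\times\{|x|>w\})$, and let $N_J$ be the number of jumps of $J$. Under Assumption \ref{a:jumps}, with $\lambda=\Theta(w)/w^2\ge1/K$,
\begin{equation}\label{e:basic}
d\langle M\rangle_t\le K\Theta(w)dt,\qquad F_t(|x|>w)\le K\lambda,\qquad m_t(w)^2\le K\lambda,\qquad(\Delta_iB)^2\le Kh^2\lambda .
\end{equation}
The third bound follows from the second by the Cauchy--Schwarz inequality.

\begin{lemma}\label{l:elem}
Let $x,y\in\mathbb R$, $u>0$ and $\delta,\epsilon\in(0,1)$.
\begin{enumerate}
\item[(i)] $|f_u(x+y)-x^2|\le64x^6/u^2+4(y^2\wedge u)+2|x|(|y|\wedge\sqrt u)$.
\item[(ii)] $f_{(1-\delta)u}(x)-K_\delta\sqrt u|y|\le f_u(x+y)-f_u(y)\le f_{(1+\delta)u}(x)+K_\delta\sqrt u|y|$.
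\item[(iii)] If $|y|\le\epsilon\sqrt u/4$, then $(1-\epsilon)g_{(1+\epsilon)u}(x)\le g_u(x+y)\le(1+\epsilon)g_{(1-\epsilon)u}(x)$.
\item[(iv)] If $|y|>\epsilon\sqrt u/4$, then $g_u(x+y)+g_u(x)\le Ky^2\big(1+x^8/(\epsilon^2u^4)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $x^2>u/4$, the left side is at most $4x^2\le64x^6/u^2$. If $x^2\le u/4<y^2$, it is at most $u$. Otherwise it equals $|2xy+y^2|$.

(ii) We always have $f_u(y)\le\sqrt u|y|$. If $|y|>\delta\sqrt u/3$, every $f$-term is at most $2u\le6\sqrt u|y|/\delta$. Otherwise, $x^2\le(1-\delta)u$ implies $(x+y)^2\le u$, which in turn implies $x^2\le(1+\delta)u$. In these cases $|(x+y)^2-x^2|\le4\sqrt u|y|$.

(iii) Here $x^2>(1+\epsilon)u$ implies $(x+y)^2>u$, which in turn implies $|x|>(1-\epsilon/4)\sqrt u$. In these cases $|y|\le\epsilon|x|/3$.

(iv) If $x^2\le u/4$, then $g_u(x)=0$, and $g_u(x+y)\neq0$ forces $|y|\ge|x|$. If $x^2>u/4$, the left side is at most $3x^2+2y^2$, and $x^2\le(64x^8/u^3)\cdot16y^2/(\epsilon^2u)$.
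\end{proof}

\begin{lemma}\label{l:eta}
\begin{enumerate}
\item[(i)] If $u=u_n\to0$, then $\sum_i(\eta_i^2\wedge u)\toP0$.
\item[(ii)] Under Assumption \ref{a:jumps}, $\bE[(\eta_i-\Delta_iJ)^2\wedge u\mid\mathcal F_{t_{i-1}}]\le Kh\Theta(\sqrt u)$ for $h\le u\le1$. In particular, $\sum_i(\eta_i^2\wedge u)=O_P(\Theta(\sqrt u))$.
\item[(iii)] Under Assumption \ref{a:jumps}, let $0<2p<1-\alpha/2$ and $\tau\to0$. There are variables $\Xi_n=O_P(1)$ such that
\[
\frac1\tau\sum_{\ell\in\cW_i}(\eta_\ell^2\wedge u)\le\Xi_n\Big(\frac u\tau+(u\wedge1)^p\Big)\qquad\text{for all $i$ and all }u\ge h .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:split}, $(\eta_i-\Delta_iJ)^2\wedge u\le2(\Delta_iM)^2+2(\Delta_iB)^2+u\pi_i$, and $J$ adds at most $N_Ju$ to any of the sums. For (i), fix $w$ and let $n\to\infty$. Only $2\sum_i(\Delta_iM)^2$ survives, and its mean $2\bE\langle M\rangle_1$ tends to zero with $w$. For (ii), take $w=\sqrt u$ in \eqref{e:basic}.

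For (iii) we use Chernoff's bound. If $Y_\ell\in[0,u]$ are adapted and their conditional means sum to at most a constant $m$, then $\bP(\sum_\ell Y_\ell\ge t)\le(em/t)^{t/u}$. Divide $\{1,\dots,n\}$ into at most $2/\tau$ consecutive blocks of length $k$, the last possibly shorter. On each block take
\[
Y_\ell=(\eta_\ell-\Delta_\ell J)^2\wedge u,\qquad m=K\tau u^{2p},\qquad t=q(u+\tau u^p),
\]
with a fixed $q>1/p$. Then $t/u\ge q$, and $em/t\le K\min\{u^p,\tau u^{2p-1}\}$, which is below $1$ for large $n$. Sum the resulting bounds over the blocks and over $u=2^{-j}\in[h,1]$, using the first term of the minimum for $u\le\tau$ and the second for $u>\tau$. The total is at most $K\tau^{pq-1}\to0$. Each window is covered by two blocks. Other $u\in[h,1]$ are handled by rounding up, and $u>1$ by $x^2\wedge u\le u(x^2\wedge1)$.
\end{proof}

\begin{lemma}\label{l:sandwich}
Let Assumption \ref{a:jumps} hold and $z\to\infty$. Fix $R\ge1$ and $\delta\in(0,1)$, and put $\epsilon=z^{-2}$. There is $\rho_n=o_P(\sqrt h+\Theta_n)$ such that, simultaneously for all $v\in[1/R,R]^n$,
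\begin{align*}
V_n(v)-S_n&\le Q_n((1+\delta)v)-(1-\epsilon)H_n((1+\epsilon)v)+\rho_n,\\
V_n(v)-S_n&\ge Q_n((1-\delta)v)-(1+\epsilon)H_n((1-\epsilon)v)-\rho_n .
\end{align*}
\end{lemma}

\begin{proof}
Use \eqref{e:split} with $w=\sqrt r\,z^{-1/8}$, and put $\zeta_i=\Delta_iM+\Delta_iB$, so that $\Delta_iX'=\xi_i+\zeta_i$. Monotonicity and regular variation of $\Theta$ give
\begin{equation}\label{e:w}
r\ll\Theta_n,\qquad\Theta(w)\ll\Theta_n,\qquad\lambda\le\Theta_nz^{1/4}/r,\qquad h\lambda\le\Theta_nz^{-3/4}.
\end{equation}

\emph{Step 1: large jumps.} If $\pi_i=1$ and $J$ does not jump in $I_i$, apply Lemma \ref{l:elem}(ii) with $x$ the large jump and $y=\Delta_iX'$. If $\pi_i\ge2$ or $J$ jumps in $I_i$, bound each $f$-term by $2Rr$. It follows that
\[
Q_n((1-\delta)v)-\rho_n'\le V_n(v)-\sum_if_{rv(i)}(\Delta_iX')\le Q_n((1+\delta)v)+\rho_n',
\]
where
\[
\rho_n'=K\sqrt r\sum_i\pi_i|\Delta_iX'|+Kr\sum_i\pi_i(\pi_i-1)+KrN_J+[M]_1 .
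\]
The large jumps have intensity at most $K\lambda$, so $\bE\pi_i(\pi_i-1)\le K(h\lambda)^2$. At the time $T\in I_i$ of a large jump, $X'$ is continuous, and $|\Delta_iX'|\le|X'_{T-}-X'_{t_{i-1}}|+|X'_{t_i}-X'_T|$. Use the compensation formula for the first term and condition on $\mathcal F_T$ for the second. This gives $\bE\pi_i|\Delta_iX'|\le Kh\lambda\sqrt h$. By \eqref{e:w},
\[
\rho_n'=O_P\big(\Theta_nz^{-1/4}+\Theta_n^2z^{-1/2}+r+\Theta(w)\big)=o_P(\Theta_n).
\]

\emph{Step 2: mixed moments.} For $t\in I_i$ put $\tilde M_t=M_t-M_{t_{i-1}}$ and $\tilde X_t=\int_{t_{i-1}}^t\sigma dW$. The martingale $\tilde M$ is purely discontinuous and $\tilde X$ is continuous. So for integers $q\ge1$, It\^o's formula gives
\[
\bE[\tilde M_t^2\tilde X_t^{2q}]\le K_q\int_{t_{i-1}}^t\Big(\Theta(w)\,\bE\tilde X_s^{2q}+\bE[\tilde M_s^2\tilde X_s^{2q-2}]\Big)ds .
\]
By induction from $q=0$, $\bE[(\Delta_iM)^2\xi_i^{2q}]\le K_q\Theta(w)h^{q+1}$. With \eqref{e:basic} and \eqref{e:w}, this yields
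\begin{equation}\label{e:mixed}
\rho_n'':=\sum_i\zeta_i^2(1+\xi_i^8/h^4)=O_P(\Theta(w)+h\lambda)=o_P(\Theta_n).
\end{equation}
Also, the $\xi_i\Delta_iM$ are martingale differences, and their sum has variance at most $Kh\Theta(w)=o(h)$.

\emph{Step 3: the drift.} For a progressive process $\beta$ put $T_n(\beta)=\sum_i\xi_i\int_{I_i}\beta_tdt$. We have two bounds.
\begin{enumerate}
\item[(a)] Always $T_n(\beta)^2\le hS_n\int_0^1\beta_t^2dt$.
\item[(b)] If $\beta$ is constant and $\mathcal F_{t_{i-1}}$-measurable on each $I_i$, then $\bE T_n(\beta)^2\le Kh^2\,\bE\int_0^1\beta_t^2dt$.
\end{enumerate}
A fixed bounded $\beta$ is the $L^2(dt\otimes\bP)$ limit of the processes equal on $I_i$ to the average of $\beta$ over $I_{i-1}$ (and to $0$ on $I_1$). So (a) and (b) give $T_n(\beta)=o_P(\sqrt h)$. This handles $b$. For $m(w)$ there are three cases.

If $\int|x|F_t(dx)$ is bounded, which is automatic for $\alpha<1$, then $m(w)\to m(0)$ boundedly. By (a) and the above, $T_n(m(w))=o_P(\sqrt h)$. If $\alpha>1$, Karamata's theorem gives $|m_t(w)|\le K\Theta(w)/w$. Then (a) gives $T_n(m(w))=O_P(\sqrt h\,\Theta(w)/w)=O_P(\Theta_nz^{-3/8})$. In the remaining case \eqref{e:alpha1} holds. By (a), freezing $m(w)$ at the times $t_{i-1}$ costs $O_P(\Theta_nz^{-3/8})$. By (b), the frozen process contributes $O_P(h\sqrt\lambda)=o_P(\sqrt h)$.

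In all cases $\sum_i\xi_i\Delta_iB=o_P(\sqrt h+\Theta_n)$. Together with Step 2,
\begin{equation}\label{e:RVprime}
\sum_i(\Delta_iX')^2=S_n+o_P(\sqrt h+\Theta_n).
\end{equation}

\emph{Step 4: the discarded part.} For $u\ge r/R$ we have $\epsilon^2u^4\ge h^4/R^4$. Parts (iii) and (iv) of Lemma \ref{l:elem}, with $x=\xi_i$ and $y=\zeta_i$, give
\[
(1-\epsilon)H_n((1+\epsilon)v)-K\rho_n''\le\sum_ig_{rv(i)}(\Delta_iX')\le(1+\epsilon)H_n((1-\epsilon)v)+K\rho_n''.
\]
Since $f_u(x)=x^2-g_u(x)$, the lemma follows from this, Step 1, \eqref{e:mixed} and \eqref{e:RVprime}. None of the remainders depends on $v$.
\end{proof}

\begin{lemma}\label{l:gauss}
Let $z\to\infty$, and let $v=v_n$ be a regular sequence of random profiles, with values in $[1/R,R]$ w.h.p. There is $0\le\vartheta_n=K\theta_n+o_P(1/z)$ such that
\[
G_n((1+\vartheta_n)v)-o_P(\sqrt h)\le H_n(v)\le G_n((1-\vartheta_n)v)+o_P(\sqrt h).
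\]
\end{lemma}

\begin{proof}
\emph{Step 1: a uniform law of large numbers.} Let $U_i=\Delta_iW/\sqrt h$. We claim that w.h.p., for all blocks $\mathcal I$ of consecutive indices and all $x\ge0$,
\begin{equation}\label{e:ulln}
\Big|\sum_{i\in\mathcal I}g_x(U_i)-|\mathcal I|\psi(x)\Big|\le\frac{|\mathcal I|\psi(x)}{\log n}+K(\log n)^3 .
\end{equation}
By monotonicity it suffices to treat the $n+1$ values $x\in[0,\infty]$ for which $n\psi(x)$ is an integer. W.h.p.\ $\max_iU_i^2\le8\log n$, and deleting larger values changes each mean by $o(1/n)$. The truncated summands are bounded by $8\log n$, and their variances sum to at most $8|\mathcal I|\psi(x)\log n$. By Bernstein's inequality, the deviation is at most $K(\sqrt{|\mathcal I|\psi(x)}\log n+\log^2n)$, except with probability $n^{-4}$. A union bound over $\mathcal I$ and $x$ proves \eqref{e:ulln}.

\emph{Step 2: freezing the volatility.} W.h.p.\ there is a partition of $[0,1)$ into at most $N_n$ intervals on which $\sigma$ oscillates by at most $\theta_n$. Call $i$ \emph{good} if $[t_{i-1},t_i)$ lies in one of them. Put $\xi_i'=\sigma_{t_{i-1}}\Delta_iW$. Since $\max_i(\xi_i^2+\xi_i'^2)=O_P(h\log n)$, the indices that are not good contribute $O_P(N_nh\log n)=o_P(\sqrt h)$ to the sums below.

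For good $i$, the local property of stochastic integrals gives
\[
\xi_i-\xi_i'=\xi_i'':=\int_{I_i}(\sigma_t-\sigma_{t_{i-1}})\one_{\{|\sigma_t-\sigma_{t_{i-1}}|\le\theta_n\}}dW_t .
\]
For any constant $K_1$, the exponential martingale inequality gives $\bP(|\xi_i''|>K_1\theta_n\sqrt r)\le2e^{-K_1^2z/2}$. By the Cauchy--Schwarz inequality,
\[
\sum_i(\xi_i^2+\xi_i'^2)\one_{\{|\xi_i''|>K_1\theta_n\sqrt r\}}=O_P(e^{-K_1^2z/4}).
\]
By \eqref{e:psi}, $G_n(2v)\ge e^{-Kz}$ w.h.p., so this sum is $o_P(G_n(2v))$ when $K_1$ is large. To all remaining indices we apply Lemma \ref{l:elem}(iii) with $\epsilon=K\theta_n$. Thus, up to $o_P(\sqrt h+G_n(2v))$, $H_n(v)$ lies between the two quantities
\[
(1\pm K\theta_n)\,h\sum_i\sigma_{t_{i-1}}^2g_{x_i^\pm}(U_i),\qquad x_i^\pm=(1\mp K\theta_n)\frac{zv(i)}{\sigma_{t_{i-1}}^2}.
\]

\emph{Step 3: summation.} Split the indices into at most $2n^{1/4}$ blocks on which both $\sigma_{t_{i-1}}^2$ and $v(i)$ are constant up to a factor $1+O(\theta_n)$. On each block, replace them by their extreme values and apply \eqref{e:ulln}. This is allowed although the blocks and levels are random, because \eqref{e:ulln} is uniform. The additive errors total $O(hn^{1/4}\log^3n)=o(\sqrt h)$. For good $i$, replacing $\sigma_{t_{i-1}}$ by $\sigma_t$, $t\in[t_{i-1},t_i)$, costs another factor $1+O(\theta_n)$. Hence, up to $o_P(\sqrt h)$, $H_n(v)$ lies between the two quantities $(1+o_P(1))G_n((1\pm K\theta_n)v)$. The factor $1+o_P(1)$ is absorbed by \eqref{e:psi}.
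\end{proof}

\begin{lemma}\label{l:Q}
In the setting of Proposition \ref{p:key}, $Q_n(c\wh v_n)=O_P(\Theta_n)$ for each constant $c>0$. Under \eqref{c:E}, $Q_n(c\wh v_n)/\Theta_n\toP c^{1-\alpha/2}A$.
\end{lemma}

\begin{proof}
Let $q_n(t,c)=\Theta_n^{-1}\int_0^t\int f_{rc}(x)\mu(ds,dx)$. For fixed $c$ its mean is bounded, so the first claim follows by monotonicity. Under \eqref{c:E}, dominated convergence shows that its compensator tends to $c^{1-\alpha/2}\int_0^t\Lambda_sds$. The compensated part has variance at most $Kr/\Theta_n\to0$. Since $q_n$ is monotone in each variable and the limit is continuous, the convergence in probability is uniform on compact sets of $(t,c)$.

Given $\epsilon>0$, partition $[0,1)$ into finitely many intervals on which $v$ oscillates by at most $\epsilon$. Remove neighborhoods of the partition points of total length $\epsilon$. On each remaining interval, $\wh v_n$ is w.h.p.\ within $2\epsilon$ of a fixed value of $v$. By monotonicity and the uniform convergence, $Q_n(c\wh v_n)/\Theta_n$ is within $K\epsilon+o_P(1)$ of $c^{1-\alpha/2}A$.
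\end{proof}

\begin{lemma}\label{l:examples}
\begin{enumerate}
\item[(i)] Every model in $\cM_\alpha$ satisfies Assumption \ref{a:jumps} and \eqref{c:E}, with $\Theta$ and $\Lambda$ as in \eqref{e:Lambda}.
\item[(ii)] The realized variance and the bipower variation $\frac\pi2\sum_i|\Delta_iX||\Delta_{i+1}X|$ satisfy \eqref{e:init}. Under the hypotheses of Theorem \ref{t:loc}, so do their local versions, obtained by summing over $\cW_i$ and dividing by $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Move the jumps with $|\gamma_{t-}\Delta L_t|>1$ into $J$. This changes the drift by a locally bounded process. Then $F_t$ is the image of $\nu$ under $x\mapsto\gamma_{t-}x$, restricted to $[-1,1]\setminus\{0\}$. Integration by parts gives $\int_{|x|\le y}x^2\nu(dx)\sim\frac{\alpha\bar K}{2-\alpha}y^{2-\alpha}$. Assumption \ref{a:jumps}(i) and \eqref{c:E} follow by scaling.

If $\alpha=1$, then $\int_{s<|x|\le s'}|x|\nu(dx)\le K(1+\log(s'/s))$ for $s<s'\le1$. Since $|\gamma|\log|\gamma|$ is bounded,
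\[
m_t(y)=\gamma_{t-}\int_{y<|x|\le1}x\,\nu(dx)+O(1)
\]
uniformly in $t$ and $y$. The integral is $O(\log(e/y))$. So the left side of \eqref{e:alpha1} is $O_P(h\log^2n+1)=O_P(1)$, as required.

(ii) In the global case, take the window to be $\{1,\dots,n\}$ and $\tau=1$. Each statistic is at least
\[
\tau^{-1}\sum(|\Delta_\ell X|\wedge\sqrt h)(|\Delta_{\ell+1}X|\wedge\sqrt h),
\]
where the sum runs over even $\ell$ with $\ell$ and $\ell+1$ in the window. Replacing $\Delta_\ell X$ by $\xi_\ell$ changes this by at most $(\tau^{-1}\sum_\ell\eta_\ell^2\wedge h)^{1/2}$, the sum now running over the whole window. By Lemma \ref{l:eta} this is $o_P(1)$ uniformly over the windows.

The Paley--Zygmund inequality gives $\bE[|\xi_\ell|\wedge\sqrt h\mid\mathcal F_{t_{\ell-1}}]\ge\sqrt h/K$. Each product therefore lies in $[0,h]$ and has conditional mean at least $h/K^2$. By Azuma's inequality and a union bound, w.h.p.\ all the normalized sums exceed a fixed positive constant.
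\end{proof}

\end{document}
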